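\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Intrinsic Thickness of Holographic Flux-Tubes:\\ Exact Profile and Glueball Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flux-tube between a quark and an antiquark at finite separation is calculated in a general class of confining Einstein--dilaton backgrounds, including the mixing of the dilaton with the metric. Its root-mean-square thickness vanishes at the quarks and tends to a constant far from them. In units of the inverse glueball masses this constant has lower bounds that do not depend on the dilaton potential, one of them sharp, and it has no upper bound.
\end{abstract}

\section{Introduction}

Lattice simulations now resolve the interior of a confining flux-tube. The stress tensor around a static pair has been measured \cite{Yanagihara}, and in three-dimensional $SU(2)$ theory the transverse profile has an exponential tail whose decay length is close to the inverse mass of the lightest glueball \cite{Caselle}. Effective string theory explains the logarithmic broadening of a long flux-tube \cite{LMW}. It does not predict the intrinsic thickness, which remains when the vibrations of the string are frozen.

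In gauge/gravity duality the flux-tube is the image of a string in five dimensions, and the size of an image should grow with the depth of its source \cite{PS}. Using an analogy with vortices, Vyas \cite{Vyas10} argued that the flux-tube has a constant thickness in the middle and shrinks to zero at the quarks. He left open the calculation for a finite string in a general confining background.

The closest calculations concern Witten's backgrounds \cite{Witten}. The profile of an infinite string was found by Danielsson, Keski-Vakkuri and Kruczenski \cite{DKK}. In the three-dimensional model, finite strings were studied numerically by Vyas \cite{Vyas19} and analytically by Canneti \cite{Canneti}, who also included the first $\alpha'$ correction. These works solve for the dilaton in one given geometry. Their analytic measure of thickness is the decay length of the tail, the inverse of a scalar glueball mass. A decay length, however, need not be the size of the region that carries the flux.

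Here we let the dilaton potential be general and keep the mixing with the metric. Section 2 gives the full stress tensor of an infinite flux-tube. It is built from two positive distributions, a scalar one (the profile of $\mathrm{Tr}F^2$) and a tensor one, with root-mean-square radii $l_S$ and $l_T$. Section 3 gives the profile of $\mathrm{Tr}F^2$ exactly in the quark separation and proves the picture proposed in \cite{Vyas10}. Section 4 shows that every background of the class satisfies
\begin{equation}
l_S>l_T,\qquad m_T\,l_T\ge\sqrt{\tfrac{15}{8}},\qquad m_T\,l_S\ge2,\qquad m_S\,l_S\ge\sqrt{\tfrac{20}{9}},
\label{main}
\end{equation}
where $m_S$ and $m_T$ are the lightest $0^{++}$ and $2^{++}$ glueball masses. The constant $\sqrt{15/8}$ is optimal, and the constant $2$ cannot be raised above $5/\sqrt6\approx2.04$. The three products can all be arbitrarily large, so the glueball masses bound the thickness from below but do not determine it.

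We assume the standard holographic dictionary at large $N_c$, with two-derivative gravity and a classical Nambu--Goto string. No further approximation is made.

\section{Stress Tensor from a Fundamental String}

The duality equates the energy of a static pair, defined by a long rectangular Wilson loop, with the energy of a string of tension $T_0$ ending on the quarks. As in improved holographic QCD \cite{GKN}, we take the bulk Lagrangian to be $\sqrt g\,[R-\frac43(\partial\Phi)^2+V(\Phi)]$ and the string-frame metric to be $e^{4\Phi/3}g$. The Euclidean vacuum is
\begin{equation}
ds^2=e^{2A(y)}(dy^2+dx_\mu dx_\mu),\qquad F=e^{2A+4\Phi/3},\qquad 0<y<y_0\le\infty,
\end{equation}
where $F$ is the warp factor seen by the string, $A$ decreases from $+\infty$ to $-\infty$, and $\Phi'>0$. Put $u=-1/A'$ and $\epsilon=\frac49(u\Phi')^2$. The Einstein equation $A'^2-A''=\frac49\Phi'^2$ and the definition of $F$ give
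\begin{equation}
u'=1-\epsilon,\qquad uF'=2(\sqrt\epsilon-1)F .
\label{bg}
\end{equation}

We make two assumptions on the background.

\emph{Confinement.} $F$ has a single critical point, a minimum at $y_*$. Thus $\epsilon<1$ for $y<y_*$ and $\epsilon>1$ for $y>y_*$. The string tension is $\sigma=T_0F(y_*)$, and by \eqref{bg} $u$ attains its maximum $u_*$ at $y_*$.

\emph{Ultraviolet behaviour.} As $y\to0$, $u\sim y$, $e^A\sim R/y$, and $y\epsilon'/\epsilon$ is bounded. Either the theory is asymptotically free, with $e^\Phi\sim c/|\ln y|$ and $\epsilon\sim4/(9\ln^2y)$, or $\epsilon\sim c\,y^{2\delta}$ with $0<\delta<1$. In both cases
\begin{equation}
\int_0 yF\sqrt\epsilon\,dy<\infty,\qquad \int_0\frac{\epsilon}{y}\,dy<\infty .
\label{uv}
\end{equation}

We shall also use the coordinate $N=A(y_*)-A(y)$, with a dot for $d/dN=u\,d/dy$. Any smooth positive function $\epsilon(N)$ defines a solution for some potential, through $\dot u=(1-\epsilon)u$, $\dot\Phi=\frac32\sqrt\epsilon$ and $V=e^{-2A}(12-3\epsilon)/u^2$.

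For $I=S,T$ define
\begin{equation}
w_T=e^{3A},\qquad w_S=\epsilon\,e^{3A},\qquad g_I(y)=\frac1{w_I(y)}\int_y^{y_0}w_I\,dy' .
\end{equation}
Integrating $(ue^{3A})'=-(2+\epsilon)e^{3A}$ from $y$ to $y_0$ gives
\begin{equation}
u=2g_T+\epsilon g_S .
\label{key}
\end{equation}
Hence $g_I\le u_*$ for $y\ge y_*$. Near the boundary $g_I=O(y)$, so both functions are bounded.

To find the stress tensor, perturb the boundary metric to $\delta_{\mu\nu}+H_{\mu\nu}(\vec x)$. The energy of the pair changes by $\delta E=\frac12\int d^3x\,t_{\mu\nu}H_{\mu\nu}$. Here $t_{44}$ is the energy density and $-t_{ij}$ is the pressure tensor, with vacuum values subtracted. By the trace anomaly, $\Theta=t_{\mu\mu}$ is proportional to $\langle\mathrm{Tr}F^2\rangle$, or more generally to the operator dual to $\Phi$. Since the string is extremal, $\delta E$ is obtained by evaluating the linearized bulk solution on the unperturbed string.

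That solution is standard \cite{Maldacena,KN}. We impose the boundary metric on a surface of constant $\Phi$ at $y=y_c$, later sent to zero, and use the gauge $\delta\Phi=0$. Up to a diffeomorphism $H_{\mu\nu}=2\omega\delta_{\mu\nu}+H^{TT}_{\mu\nu}$, and the bulk metric is
\begin{equation}
e^{2A}\Big[(1+2\alpha)dy^2+2\partial_\mu B\,dx_\mu dy+\big((1+2\zeta)\delta_{\mu\nu}+h_{\mu\nu}\big)dx_\mu dx_\nu\Big],
\label{pert}
\end{equation}
with $h$ transverse and traceless. The momentum constraint, the Hamiltonian constraint and the traceless scalar equation are
\begin{equation}
\alpha=-u\zeta',\qquad \partial^2(B+u\zeta)=\epsilon\zeta',\qquad B'+3A'B=\alpha+2\zeta .
\end{equation}
With $B=-u\zeta+\chi$, the last two become $e^{3A}\partial^2\chi=w_S\zeta'$ and $(e^{3A}\chi)'=-w_S\zeta$. Requiring that no flux leave through $y_0$, we get
\begin{equation}
\chi=e^{-3A}\int_y^{y_0}w_S\,\zeta\,dy' .
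\label{chi}
\end{equation}
In momentum space $\zeta=K_S\,\omega$ and $h=K_TH^{TT}$, where for $y_c\to0$
\begin{equation}
(w_IK_I')'=k^2w_IK_I,\qquad K_I\big|_{y=0}=1,\qquad w_IK_I'\big|_{y_0}=0 .
\label{K}
\end{equation}

Equation \eqref{K} has a classical probabilistic solution \cite{IM}. Consider the diffusion with generator $\mathcal L=w_I^{-1}\partial_yw_I\partial_y$, reflected at $y_0$ if it can get there. Let $\tau_y$ be the time it takes to go from $y$ to $0$. Then
\begin{equation}
K_I(k^2,y)=\E\,e^{-k^2\tau_y},\qquad l_I^2(y)\equiv4\,\E\,\tau_y=4\int_0^yg_I\,dy' .
\label{l}
\end{equation}
The image of a point at depth $y$ is therefore a positive mixture of Gaussians. Its mean-square radius in two transverse directions is $l_I^2(y)$, which increases strictly with $y$. In pure $AdS_5$ one finds $l_T(y)=y$. This is the exact relation between depth and thickness that takes the place of the vortex analogy.

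An infinite string along $x_1$ lies at $y=y_*$. For $H=H(x_\perp)$, $x_\perp=(x_2,x_3)$, its energy per unit length changes by $\sigma[2\zeta+\frac12(h_{11}+h_{44})]$. Let $\pi_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$ and let $p_{\mu\nu}$ project on the directions $1,4$. Then $\omega=\frac16\pi_{\mu\nu}H_{\mu\nu}$ and $p_{\mu\nu}H^{TT}_{\mu\nu}=(p_{\mu\nu}-\frac23\pi_{\mu\nu})H_{\mu\nu}$, so
\begin{equation}
t_{\mu\nu}(k)=\sigma\Big[\tfrac23\pi_{\mu\nu}K_S(k^2,y_*)+\big(p_{\mu\nu}-\tfrac23\pi_{\mu\nu}\big)K_T(k^2,y_*)\Big].
\end{equation}
These are the gravitational form factors of the string, in the sense of \cite{Meyer}. (For hadronic form factors in such backgrounds see \cite{HJJ}.) In position space,
\begin{equation}
\Theta=2\sigma P_S,\qquad t_{44}=t_{11}=\frac\sigma3(2P_S+P_T),\qquad t_{22}+t_{33}=\frac{2\sigma}3(P_S-P_T),
\label{inf}
\end{equation}
where $P_I(x_\perp)=\E[(4\pi\tau_{y_*})^{-1}e^{-x_\perp^2/4\tau_{y_*}}]$ is positive, decreasing and normalized to one. Its root-mean-square radius is $l_I\equiv l_I(y_*)$. Both radii are gauge-theory observables, since \eqref{inf} determines $P_S$ and $P_T$ from $t_{\mu\nu}$.

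The same representation applies to the three-dimensional model of \cite{DKK,Vyas19,Canneti}. There the dilaton obeys $(z^{-3}(1-z^4)K')'=k^2z^{-3}K$, the string lies at the tip $z=1$, and there is one transverse direction. The mean-square thickness is thus exactly
\[
2\int_0^1\frac{z^3\,dz}{1-z^4}\int_z^1\frac{dz'}{z'^3}=\frac{\ln2}{2}.
\]

\section{Flux-tube between a Quark and an Antiquark}

Place the quarks at $x_1=0$ and $x_1=L$. Describe the string by $(X(s),Y(s))$, where $s$ is the flat arc length in the $(x_1,y)$ plane and the tangent is $(\cos\theta,\sin\theta)$. The energy is $E=T_0\int F\,ds$, and the equations of motion are
\begin{equation}
T_0F\cos\theta=f,\qquad \frac{d}{ds}(F\sin\theta)=F' .
\label{eom}
\end{equation}
The constant $f=T_0F(y_m)$ is the force between the quarks, and $y_m<y_*$ is the turning point.

To obtain $\Theta$ we take $H_{\mu\nu}=2\omega\delta_{\mu\nu}$. From \eqref{pert},
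\begin{align}
\delta E&=T_0\int F\big[\zeta(1+\cos^2\theta)+\alpha\sin^2\theta+\partial_1B\sin\theta\cos\theta\big]ds\nonumber\\
&=T_0\int F\Big[\zeta(1+\cos^2\theta)-u\sin\theta\,\frac{d\zeta}{ds}\Big]ds+f\int\partial_1\chi\,dY .
\label{dE}
\end{align}
For constant $\omega$ this is $(E+fL)\,\omega$, as the action sum rule \cite{Michael} requires. By \eqref{bg} and \eqref{eom},
\[
\frac{d}{ds}(Fu\sin\theta)=2F(\sqrt\epsilon-1)+F(1-\epsilon)\sin^2\theta .
\]
An integration by parts therefore gives
\begin{equation}
\delta E=\int\mu\,\zeta\,ds+f\int\partial_1\chi\,dY,\qquad
\mu=T_0F\sqrt\epsilon\,\big(2-\sqrt\epsilon\sin^2\theta\big),
\end{equation}
plus a contact term $T_0Fu\,\omega$ at each quark. Since $\epsilon<1$ along the string,
\[
T_0F\sqrt\epsilon\le\mu\le2T_0F\sqrt\epsilon .
\]

Let $\omega$ vanish near the quarks. Chebyshev's inequality then gives $|\zeta|\le C\,l_S^2(Y)=O(Y^2)$ near the ends of the string, uniformly in $y_c$. Also $|\partial_1\chi|\le\epsilon g_S\sup|\partial_1\omega|$. So the cutoff can be removed by dominated convergence. From now on $\tau_y$ refers to the scalar weight. Define
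\[
Q(\vec x,y)=\E\big[(4\pi\tau_y)^{-3/2}e^{-\vec x^2/4\tau_y}\big],\qquad
J(\vec x,y)=e^{-3A(y)}\int_y^{y_0}w_S(y')\,Q(\vec x,y')\,dy' .
\]
Away from the quarks, and for every $L$, the profile is
\begin{equation}
\boxed{\;\Theta(\vec x)=\int\mu\,Q(\vec x-X\hat e_1,Y)\,ds-f\int\partial_1J(\vec x-X\hat e_1,Y)\,dY\;}
\label{profile}
\end{equation}

The second term comes from the mixing with the metric. In the plane $x_1=L/2$ the factor $-\partial_1J$ has the sign of $L/2-X$, which is the sign of $dY$. The mid-plane profile is thus a positive mixture of Gaussians, and decreases with $|x_\perp|$, at every separation. The second term also integrates to zero along $x_1$, which gives the sum rule
\begin{equation}
\int d^3x\;x_\perp^2\,\Theta=\int\mu\;l_S^2(Y)\,ds .
\end{equation}

We now turn to the local thickness. For $0<x<L$ put
\[
M_j(x)=\int d^2x_\perp\,|x_\perp|^j\,\Theta(x,x_\perp),\qquad \ell^2(x)=\frac{M_2(x)}{M_0(x)} .
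\]
With $\gamma_\tau(\xi)=(4\pi\tau)^{-1/2}e^{-\xi^2/4\tau}$, equation \eqref{profile} gives
\begin{equation}
M_0(x)=\int\mu\,\E\gamma_{\tau_Y}(x-X)\,ds-f\int dY\,e^{-3A(Y)}\int_Y^{y_0}w_S(y')\,\E\gamma'_{\tau_{y'}}(x-X)\,dy' .
\label{M}
\end{equation}
$M_2$ is the same expression with a factor $4\tau$ inside each expectation.

We need three facts about $\tau_y$. First, one can start the diffusion deep in the bulk and let $\tau_y$ be the time remaining after its first visit to $y$. Then $\tau_y$ increases with $y$ on every path.

Second, all moments of $\tau_y$ are finite. Let $\kappa=1/(2\sup g_S^2)$ and $v=\exp(\kappa\,l_S^2(y)/4)$. Then $\mathcal Lv=(\kappa^2g_S^2-\kappa)v\le-\kappa v/2$, so $\E e^{\kappa\tau_y/2}\le v(y)$.

Third,
\begin{equation}
\E\,\tau_y^{-1}\le C/y^2\qquad(0<y\le y_*).
\label{inv}
\end{equation}
By monotonicity it suffices to take $y\le y_*/2$. The time $\tau_y$ exceeds the exit time from $(y/2,3y/2)$, and on this interval $|w_S'/w_S|\le C_1/y$. The function $v(y')=\cosh a(y'-y)$ obeys $\mathcal Lv\le k^2v$ there, with $k^2=a^2+C_1a/y$. Hence $\E e^{-k^2\tau_y}\le1/\cosh(ay/2)$. Integrating over $k^2$ gives \eqref{inv}.

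\paragraph{Near a quark.} Fix $L$ and let $x\to0$. We have $|\gamma'_\tau|\le C/\tau$ and $e^{-3A}\int_Y^{y_0}w_S=\epsilon g_S=O(\epsilon Y)$. By \eqref{inv} and \eqref{uv}, the second term of $M_0$ is bounded uniformly in $x$. The second term of $M_2$ is bounded too, because $\tau|\gamma'_\tau|\le C$. Its first term is at most $C\int\mu\,l_S(Y)\,ds$, because $\tau\gamma_\tau\le\sqrt\tau$, and this is finite by \eqref{uv}. Thus $M_2$ stays bounded.

The first term of $M_0$ has a positive integrand, so we may keep only the piece $x\le Y\le2x$ next to the quark. There $X=o(x)$, since $\cos\theta\to0$. Markov's inequality, applied to $\tau_Y$ and to $1/\tau_Y$, shows that $cx^2\le\tau_Y\le Cx^2$ with probability at least $\frac12$. So $\E\gamma_{\tau_Y}(x-X)\ge c'/x$ on this piece, and $M_0(x)\ge c''F(x)\sqrt{\epsilon(x)}$ for small $x$. The thickness therefore vanishes at the quarks:
\begin{equation}
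\ell^2(x)=
\begin{cases}
O\big(x^2|\ln x|^{7/3}\big)&\text{with asymptotic freedom},\\
O\big(x^{2-\delta}\big)&\text{if }\epsilon\sim c\,y^{2\delta}.
\end{cases}
\label{ends}
\end{equation}

\paragraph{Far from both quarks.} Let $d=\min(x,L-x)\to\infty$. Then $y_m\to y_*$, because $L$ is bounded when $y_m$ stays away from $y_*$. Fix $y_1<y_*$. Call the parts of the string with $Y<y_1$ the legs, and the rest the floor.

On the legs $|\sin\theta|$ is bounded below uniformly in $L$, so their extent in $X$ is bounded. Their contribution to the first terms of $M_0$ and $M_2$ is $O(1/d)$, since $\gamma_\tau(\xi)\le C\tau/|\xi|^3$ and $\tau\gamma_\tau(\xi)\le C\tau/|\xi|$. Their contribution to the second terms tends to zero by dominated convergence, with the bounds used above.

On the floor the second terms are $O(y_*-y_1)$, since $\int|dY|\le2(y_*-y_1)$. In the first terms $\mu\,ds=2\sigma(1+\eta)\,dX$, where $\eta\to0$ uniformly as $y_1\to y_*$. Write $\tau_1=\tau_{y_1}$ and $\tau_*=\tau_{y_*}$. From $\tau_1\le\tau_Y\le\tau_*$ we get
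\[
(\tau_1/\tau_*)^{1/2}\,\gamma_{\tau_1}\le\gamma_{\tau_Y}\le(\tau_*/\tau_1)^{1/2}\,\gamma_{\tau_*}.
\]
Integrate over $X$, let $d\to\infty$, and then let $y_1\to y_*$, so that $\tau_1\uparrow\tau_*$. Dominated convergence applies because $\E[\tau_*^{3/2}\tau_1^{-1/2}]$ and $\E[\tau_*^{1/2}\tau_1^{-1/2}]$ are finite, by the Schwarz inequality and \eqref{inv}. We find $M_0\to2\sigma$ and $M_2\to8\sigma\,\E\tau_*$, that is,
\begin{equation}
\ell^2(x)\longrightarrow l_S^2\qquad\text{as}\quad\min(x,L-x)\to\infty .
\label{middle}
\end{equation}
Equations \eqref{ends} and \eqref{middle} establish the shape proposed in \cite{Vyas10}.

\section{Thickness and Glueball Masses}

The lightest glueball masses are the bottoms of the spectra of \eqref{K} \cite{GKN,KN}:
\begin{equation}
m_I^2=\inf_\psi\frac{\int w_I\psi'^2\,dy}{\int w_I\psi^2\,dy},
\label{ray}
\end{equation}
over functions that vanish near $y=0$ and are constant near $y_0$. Since $(w_Ig_I)'=-w_I$, we have $\int w_I\psi^2=2\int w_Ig_I\psi\psi'$. The Schwarz inequality then gives the familiar Hardy-type bound
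\begin{equation}
m_I\ge\frac1{2\sup g_I}.
\label{hardy}
\end{equation}

The two channels are tied together by \eqref{key}. Put $r=\epsilon g_S/u$, so that $0<r<1$ and $g_T=u(1-r)/2$. From $g_T'=3g_T/u-1$ and \eqref{bg},
\begin{equation}
\dot r=2r-\epsilon(1-r),\qquad
l_S^2=4\int_{-\infty}^0\frac{u^2r}{\epsilon}\,dN,\qquad
l_T^2=2\int_{-\infty}^0u^2(1-r)\,dN .
\label{r}
\end{equation}
We also have
\begin{equation}
g_T(N)=\int_N^\infty u(N')\,e^{-3(N'-N)}\,dN' .
\label{gT}
\end{equation}
This shows that $g_T\le u_*/3$ everywhere, so that
\begin{equation}
m_T\ge\frac3{2u_*}.
\label{mT}
\end{equation}
It also shows that $g_T<u/3$ for $N\ge0$, where $u$ decreases. In particular $r_*\equiv r(0)>\frac13$. For $N<0$ we have $\dot r>3r-1$, so $r$ increases whenever it exceeds $\frac13$. Hence $r\le r_*$ for $N\le0$.

\paragraph{The scalar profile is the wider one.} By \eqref{r},
\[
l_S^2-l_T^2=2\int_{-\infty}^0\frac{u^2\dot r}{\epsilon}\,dN
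=\int_{-\infty}^0u^2\Big[\frac{\dot r^2}{r\epsilon}+\dot\varphi\Big]dN,\qquad
\varphi=\ln\frac r{r_*}-(r-r_*).
\]
Here $\varphi\le0$ and $\varphi(0)=0$, while $u^2$ increases. For every $N_0<0$, therefore,
\[
\int_{N_0}^0u^2\dot\varphi\,dN=-u^2\varphi\big|_{N_0}-\int_{N_0}^0\varphi\,d(u^2)\ge0 .
\]
Since $\dot r(0)=3r_*-1>0$, we conclude that $l_S>l_T$.

By \eqref{inf}, this says that the second moment of the transverse pressure, $-\int d^2x_\perp\,x_\perp^2(t_{22}+t_{33})$, is negative. It is the analogue for a string of a negative $D$-term \cite{PolSch}.

\paragraph{The tensor thickness.} The function $g_T$ vanishes at the boundary. It decreases for $N\ge0$, because $\dot g_T=3g_T-u$. It therefore has a maximum at some $N_1<0$, where $g_T=u_1/3$ with $u_1=u(N_1)$. By \eqref{hardy}, $m_T^2\ge9/(4u_1^2)$.

For $N\le N_1$ put $z=e^{N-N_1}$. Since $\dot u\le u$, we have $u\ge u_1z$. Splitting the integral \eqref{gT} at $N_1$ gives
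\[
g_T\ge\frac{u_1z^3}3+\frac{u_1(z-z^3)}2=u_1\Big(\frac z2-\frac{z^3}6\Big).
\]
Thus
\begin{equation}
l_T^2\ge4\int_{-\infty}^{N_1}u\,g_T\,dN\ge4u_1^2\int_0^1\Big(\frac z2-\frac{z^3}6\Big)dz=\frac56u_1^2,
\end{equation}
and $m_T^2l_T^2\ge15/8$.

\paragraph{The scalar thickness and the tensor mass.} Using \eqref{r} and $1+3r\ge2\sqrt{3r}$,
\[
\frac{d}{dN}\big(u^2\sqrt r\big)=u^2\Big[3\sqrt r-\epsilon\,\frac{1+3r}{2\sqrt r}\Big]\le u^2\big[3\sqrt r-\sqrt3\,\epsilon\big].
\]
The inequality $\big(\sqrt{r/\epsilon}-2\sqrt{\epsilon/3}\big)^2\ge0$ is the same as $\frac{4\sqrt3}9[3\sqrt r-\sqrt3\,\epsilon]\le r/\epsilon$. Integrating over $N<0$, we obtain
\begin{equation}
l_S^2\ge\frac{16}9\sqrt{3r_*}\;u_*^2\ge\frac{16}9u_*^2 .
\label{lS}
\end{equation}
Together with \eqref{mT} this gives $m_Tl_S\ge2$.

\paragraph{The scalar thickness and the scalar mass.} Set $\lambda=20/(9l_S^2)$. By \eqref{lS}, $\lambda u^2\le\frac54$ everywhere. For $y\ge y_*$ define
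\[
U=\lambda\,e^{3A}u\,b(r),\qquad b(r)=\min\Big(\frac{9r}5,\ \frac{3r+5}8\Big).
\]
On a branch $b=b_1r+b_0$, equations \eqref{bg} and \eqref{r} give
\[
\frac{U'+\lambda w_S+U^2/w_S}{\lambda e^{3A}}=-2b_0-\epsilon(b_0+b_1-1)+\frac{\lambda u^2b^2}{\epsilon}.
\]
Recall that $\epsilon\ge1$ in this region. The first branch applies for $r\le\frac{25}{57}$, where $b\le\frac{15}{19}$, and there the right side is at most $-\frac45+\frac54(\frac{15}{19})^2<0$. On the second branch $b\le1$, and the right side is at most $-\frac54+\frac54=0$.

So $U'+\lambda w_S+U^2/w_S\le0$ almost everywhere. Completing a square gives $(U\psi^2)'\le w_S(\psi'^2-\lambda\psi^2)$ for any trial function in \eqref{ray}. Since $U\ge0$,
\begin{equation}
\lambda\int_{y_*}^{y_0}w_S\psi^2\le\int_{y_*}^{y_0}w_S\psi'^2+U(y_*)\psi(y_*)^2,\qquad
U(y_*)\le\frac95\,\lambda\int_{y_*}^{y_0}w_S ,
\label{IR}
\end{equation}
where the second inequality follows from $b\le9r/5$.

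For $y\le y_*$ the Schwarz inequality gives $\psi(y)^2\le Z(y)\int_0^{y_*}w_S\psi'^2$, with $Z(y)=\int_0^ydy'/w_S$. Exchanging the order of integration in \eqref{l} gives $\int_0^{y_0}w_S\,Z(\min(y,y_*))\,dy=l_S^2/4$. Hence
\[
\lambda\int_0^{y_*}w_S\psi^2+U(y_*)\psi(y_*)^2\le\frac95\,\lambda\,\frac{l_S^2}4\int_0^{y_*}w_S\psi'^2=\int_0^{y_*}w_S\psi'^2 .
\]
Adding this to \eqref{IR} shows that $m_S^2\ge\lambda$, that is, $m_S^2l_S^2\ge20/9$. This completes the proof of \eqref{main}.

\paragraph{Sharpness.} Set $u_*=1$. Take a sequence of admissible increasing functions $\epsilon(N)\le2$ that tends to a constant $\epsilon_0\in\{0,\frac25\}$ for $N<0$ and to $1$ for $N>0$. Choose them with $\dot\epsilon\le\epsilon$ for $N<-1$.

For $N>0$ the limit is a linear dilaton geometry, with $u=1$ and $w_T\propto e^{-3y}$. Trial functions of compact support in this region give $\limsup m_T^2\le9/4$. By \eqref{mT}, $m_T^2\to9/4$. For $N<0$, $u$ tends to $e^{(1-\epsilon_0)N}$ and is bounded by $Ce^{N/2}$. The function $g_T$ is uniformly bounded, and so is $g_S$ when $\epsilon_0=\frac25$. We can thus pass to the limit in \eqref{l}.

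For $\epsilon_0=0$ the limit is $g_T=\frac12e^N-\frac16e^{3N}$, and $l_T^2\to\frac56$. So $m_T^2l_T^2\to15/8$, and this constant is optimal. It is approached by $AdS_5$ joined to a linear dilaton region.

For $\epsilon_0=\frac25$ the limit is $g_S=\frac5{12}(e^{3N/5}+e^{3N})$, and $l_S^2\to\frac{50}{27}$. So $m_Tl_S\to5/\sqrt6$, and the bound $m_Tl_S\ge2$ is within about two per cent of the best possible. We have not found the optimal constant for $m_Sl_S$.

\paragraph{No upper bound.} Take $\epsilon=1+\tanh(\nu N/2)$ with $0<\nu<1$. This is admissible, with $\delta=\nu/2$, and $u=u_*\cosh(\nu N/2)^{-2/\nu}$. Since $\dot\epsilon\le\epsilon$,
\[
g_S(N)=\int_N^\infty\frac{\epsilon(N')}{\epsilon(N)}\,u(N')\,e^{-3(N'-N)}\,dN'\le\frac{u_*}2 .
\]
So $m_S\ge1/u_*$ by \eqref{hardy}, and $m_T\ge3/(2u_*)$. As $\nu\to0$ at fixed $u_*$, we have $u\to u_*$ and $g_T\to u_*/3$ pointwise. Fatou's lemma gives $l_T\to\infty$, and hence $l_S\to\infty$. A flux-tube can therefore be arbitrarily thick compared with the Compton wavelengths of the lightest glueballs. This does not conflict with \cite{DKK,Canneti}, whose identification of the two scales concerns the far tail.

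\bigskip

The bounds involve only quantities that can be measured in the gauge theory. By \eqref{inf} and \eqref{main}, the energy density has mean-square radius $\frac13(2l_S^2+l_T^2)\ge79/(24m_T^2)$. With $m_T\approx2.4$ GeV \cite{MP}, the profile of $\mathrm{Tr}F^2$ must have $l_S\gtrsim0.16$ fm in any model of this class. A comparison with lattice profiles requires that the broadening due to string vibrations be separated out first. Whether \eqref{main} survives higher-derivative corrections, or additional bulk scalars, remains open.

\end{document}
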